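\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VD}{\mathcal{V}}
\newcommand{\Cir}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{Partial-Matching Voronoi Diagrams\\ Have Superpolynomial Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern $B$ of $m$ points is often compared with a larger set $A$ of $n$ points by matching its points to distinct points of $A$ so as to minimize the sum of squared distances. As $B$ is translated in the plane, the optimal matching changes, and the translations fall into the regions of the \emph{partial-matching Voronoi diagram}. Whether this diagram has polynomial size has been open since Rote's work of 2010, and the best lower bound was $\Omega(m^2(n-m)^2)$. We show that the diagram can have $n^{\Omega(\log n/\log\log n)}$ regions. The proof consists of (i)~a simulation of planar minimum-cost flow problems by least-squares matchings, in which the points of $B$ are treated as uncertain points; and (ii)~a recursive construction of planar flow problems with superpolynomially many optimal solutions as two parameters vary.
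\end{abstract}

\section{Introduction}

Locating a small point pattern inside a larger point set is a basic task in image registration and shape matching. A standard formulation asks for a translation of the pattern, together with a one-to-one assignment of its points, that minimizes the sum of squared distances. Either half of the task is easy when the other is fixed. The best assignment for a given translation is a minimum-cost matching, and the best translation for a given assignment aligns two centroids. One can therefore solve the problem by listing all assignments that are optimal for some translation.

How long can this list be? For translations along a line it has at most quadratic length. For translations in the plane, the known upper bound is exponential in the size of the pattern, while the known examples are polynomial. This paper shows that no polynomial bound holds.

\subsection{Problem definition}

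Let $A$ and $B$ be sets of $n$ and $m<n$ points in $\R^2$. A \emph{matching} is an injection $\pi\colon B\to A$. Its cost at a translation $t\in\R^2$ is
\[
 \cost(\pi,t)=\sum_{b\in B}\|b+t-\pi(b)\|^2 ,
\]
and $\pi$ is \emph{optimal} at $t$ if no matching costs less. Subtracting $m\|t\|^2+2\sum_b\ip{t}{b}$, which does not depend on $\pi$, leaves the affine function
\begin{equation}\label{eq:linear}
 \ell_\pi(t)=\sum_{b\in B}\|b-\pi(b)\|^2-2\sum_{b\in B}\ip{t}{\pi(b)} .
\end{equation}

If $F$ is the pointwise minimum of finitely many affine functions on $\R^2$, a \emph{region} of $F$ is a maximal two-dimensional set on which $F$ agrees with one of them. Regions are convex, and different regions have different gradients. The \emph{partial-matching Voronoi diagram} $\VD(A,B)$ is the subdivision of the plane into the regions of $\min_\pi\ell_\pi$. By~\eqref{eq:linear}, different regions match $B$ to different subsets of $A$. The question we study is whether the number of regions is bounded by a polynomial in $n$.

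\subsection{Previous work}

\paragraph{Partial matching under translation.}
Rote~\cite{Rot10} proved that a line meets the interiors of at most $m(n-m)+1$ regions of $\VD(A,B)$, and left open whether the whole diagram has polynomial size. Ben-Avraham et al.~\cite{BHJ18} bounded its complexity by $O(n^2m^{3.5}(e\ln m+e)^m)$. They also gave polynomial bounds for several of its features, such as the number of edges of a region, and a polynomial-time algorithm for finding a locally optimal translation. To our knowledge, the best previous lower bound is $\Omega(m^2(n-m)^2)$; see~\cite{Rot10,BHJ18}. If approximately optimal matchings are allowed, diagrams of polynomial size exist~\cite{AKK18}.

\paragraph{Parametric optimization.}
When the edge lengths of a graph are affine in one parameter, the shortest path between two nodes can change $n^{\Omega(\log n)}$ times. This was shown by Carstensen~\cite{Car83}, refined by Mulmuley and Shah~\cite{MS01}, and extended to planar graphs by Gajjar and Radhakrishnan~\cite{GR19}. Rote's theorem rules out such behavior along a line of translations, so a lower bound for $\VD(A,B)$ has to use both parameters. A jump in complexity from one parameter to two is known for monotone parametric minimum cuts~\cite{ALM22}.

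\paragraph{Uncertain nearest neighbors.}
Agarwal et al.~\cite{AAH16} study sites whose locations are known only up to uncertainty regions. Their analysis rests on a test, which they trace to earlier work: a site can be nearest to a query only if its smallest possible distance does not exceed the largest possible distance of any other site. The candidates therefore depend on the regions alone, and are certified by empty witness disks. Their cubic lower bound for congruent disks~\cite[Theorem~2.8]{AAH16} replaces a site by many copies, perturbed so slightly that the witness disks remain empty.

\subsection{Our results}

Our main result answers the question in the negative.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, there are sets $A,B\subset\R^2$ with $|B|<|A|=n$ for which $\VD(A,B)$ has at least $n^{c\log n/\log\log n}$ regions. The bound persists under all sufficiently small perturbations of the points.
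\end{theorem}

The proof has two parts.

\paragraph{From planar flows to matchings.}
In Section~\ref{sec:geometry} we show that least-squares matching in the plane simulates minimum-cost flow in a planar graph whose terminals have prices linear in $t$. Here two steps resemble the test and the perturbed copies of~\cite{AAH16}. We confine many points of $B$ to a small uncertainty disk around the center of each empty witness disk. Our test, applied to whole matchings, leaves each of them just two possible destinations. We may then choose the locations inside the uncertainty disks freely, and we use them to encode arbitrary convex edge costs.

\paragraph{Flow problems with many regions.}
In Section~\ref{sec:flows} we construct the flow problems. The main step turns each vertex of a diagram into $2^L$ translated copies while using the old network only once. The number of terminals grows roughly by a factor $O(L)$, and the network stays planar. Repeating the step about $L/\log L$ times gives the theorem. A recursion that multiplies the number of solutions by much more than the size is also the plan of~\cite{Car83,MS01}, and we describe optimal flows in the language of Minty's monotone networks~\cite{Min60}. The replication step itself is, as far as we know, new.

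\section{From planar flows to matchings}\label{sec:geometry}

\subsection{Regions and candidate matchings}

We begin with two elementary facts about regions.

\begin{lemma}\label{lem:regions}
Let $F$ be the minimum of a finite family of affine functions on $\R^2$, and suppose that $F$ has $K$ regions.
\begin{enumerate}
\item[(i)] There are at most $2K$ points at which the minimum is attained by three functions with affinely independent gradients.
\item[(ii)] After any sufficiently small change of the coefficients, the minimum has at least $K$ regions.
\end{enumerate}
\end{lemma}

\begin{proof}
The points in (i) are projections of vertices of the polyhedron $\{(t,h)\mid h\le F(t)\}$. It has $K$ facets, and hence at most $2K$ vertices by Euler's formula.

For (ii), choose an interior point of each region. Every function that attains the minimum at this point has the gradient of the region. After a small change, only these functions can attain the minimum near the point. So each of the $K$ distinct old gradients is close to the gradient of some new region.
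\end{proof}

We allow $A$ and $B$ to be multisets during the construction, and separate coincident points at the end using part~(ii).

Next, regard each $b+t$ as an uncertain point that is known only to lie in a closed disk $R_b$. The smallest and the largest possible cost of a matching $\pi$ are
\[
 \delta_\pi=\sum_{b\in B}\min_{p\in R_b}\|p-\pi(b)\|^2,
 \qquad
 \Delta_\pi=\sum_{b\in B}\max_{p\in R_b}\|p-\pi(b)\|^2 .
\]
The following resembles the test of~\cite[Lemma~2.1]{AAH16}, with matchings in the role of sites.

\begin{lemma}\label{lem:test}
If $b+t\in R_b$ for all $b\in B$ and $\pi$ is optimal at $t$, then $\delta_\pi\le\min_{\pi'}\Delta_{\pi'}$.
\end{lemma}

\begin{proof}
For every $\pi'$ we have $\delta_\pi\le\cost(\pi,t)\le\cost(\pi',t)\le\Delta_{\pi'}$.
\end{proof}

\subsection{Simulating a flow problem}

A \emph{network} is a directed multigraph, without loops or isolated nodes, with a nonempty set of nodes called \emph{terminals}. A terminal $z$ is incident to exactly one edge, is the head of that edge, and has a \emph{position} $a_z\in\R^2$. Positions may coincide. The other nodes are \emph{inner} nodes. A \emph{flow} assigns an integer \emph{current} $f_e$, possibly negative, to each edge so that inflow equals outflow at every inner node. We write $f_z$ for the current on the edge of a terminal $z$, and call
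\[
 g(f)=\sum_z f_z\,a_z
\]
the \emph{moment} of $f$.

A \emph{flow problem} consists of a network, an integer \emph{capacity} $U\ge1$, and real \emph{thresholds} $\theta_{e,-U+1}\le\dots\le\theta_{e,U}$ for each edge $e$. The cost of a current $k\in\{-U,\dots,U\}$ on $e$ is $w_e(k)=\sum_{j\le k}\theta_{e,j}$. The \emph{value function} is
\[
 F(t)=\min_f\Bigl(\sum_e w_e(f_e)-\ip{t}{g(f)}\Bigr),
\]
where $f$ ranges over the flows with $|f_e|\le U$ for all $e$.

To simulate a flow problem, we first draw its network with every terminal at its position. A drawing is \emph{orthogonal} if it has no crossings and each edge is a path of horizontal and vertical segments. We use the known fact that a simple planar graph with $N$ edges and maximum degree at most four has an orthogonal drawing with $O(N)$ segments~\cite{TT89}.

\begin{lemma}\label{lem:draw}
Let $G$ be a simple planar network with $N$ edges and maximum degree at most four, whose terminal positions have distinct $x$-coordinates. Then $G$ has an orthogonal drawing with $O(N^3)$ segments in which every terminal $z$ lies at $a_z$.
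\end{lemma}

\begin{proof}
Start from an orthogonal drawing with $O(N)$ segments. By shortening the last segment at a terminal, or appending a short vertical one, we arrange that each terminal ends a vertical segment and that the horizontal line through it contains no other segment endpoint. Translate the drawing so that no endpoint has the $x$-coordinate of any $a_z$.

For each terminal $z$, let $z'$ be the point at the height of $z$ with the $x$-coordinate of $a_z$. Extend the edge of $z$ by the segment $zz'$. This segment crosses $O(N)$ vertical segments, which we number starting from $z$. Cut out of the $j$th one the part within distance $j\eps$ of $zz'$. Reconnect its two loose ends by three segments that pass around $z'$, turning at distance $j\eps$ beyond it. These detours are nested. For small $\eps>0$ they meet nothing else, and the detours made for different terminals lie in disjoint horizontal strips. We obtain an orthogonal drawing with $O(N^2)$ segments.

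Now each terminal has the correct $x$-coordinate, ends a horizontal segment, and is the only endpoint on its vertical line. Translate the drawing vertically so that no endpoint has the $y$-coordinate of any $a_z$, and repeat the extension with the axes exchanged. This moves every terminal to its position and yields $O(N^3)$ segments.
\end{proof}

\begin{theorem}\label{thm:simulate}
There is a constant $c_0$ with the following property. Suppose that a flow problem has capacity $U$, that its network is simple and planar with $N$ edges and maximum degree at most four, and that its value function has $K$ regions. Then for every $n\ge c_0UN^6$ there are sets $A,B\subset\R^2$ with $|B|<|A|=n$ such that $\VD(A,B)$ has at least $K$ regions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regions}(ii), we may assume that the terminal positions have distinct $x$-coordinates. Let $T$ be a closed disk whose interior meets every region of the value function $F$.

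\smallskip\noindent\emph{Witness disks.}
Draw the network as in Lemma~\ref{lem:draw}. Form a grid from the horizontal and vertical lines through all segment endpoints, and subdivide the drawing at every grid point on it. Each edge becomes a directed path. We give the old thresholds to the first edge of the path and zero thresholds to the others, which does not change $F$. The network now has $O(N^6)$ edges, and we identify its nodes with points of the plane.

Let $e=(u,v)$ be an edge, and let $q_e$ be its midpoint. The closed disk with diameter $uv$ lies between two consecutive parallel grid lines and touches them only at $u$ and $v$. Hence $u$ and $v$ are strictly closer to $q_e$ than every other node.

\smallskip\noindent\emph{The point sets.}
Let $A$ contain $U\deg(v)$ copies of each inner node $v$ and $2U$ copies of each terminal. We will choose a large number $C$, and after it a small number $\eta>0$. Put $C_v=C$ for inner nodes and $C_v=0$ for terminals. For each edge $e=(u,v)$ and each $j$ with $-U<j\le U$, let $B$ contain the point
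\[
 b_{e,j}=q_e+\eta\,(C_v-C_u-\theta_{e,j})\,\frac{v-u}{\|v-u\|^2}.
\]
Then $|B|<|A|=O(UN^6)$, and
\begin{equation}\label{eq:difference}
 \|b_{e,j}-v\|^2-\|b_{e,j}-u\|^2=2\eta\,(\theta_{e,j}-C_v+C_u).
\end{equation}

Call a matching \emph{local} if it sends every $b_{e,j}$ to a copy of an endpoint of $e$. For a local matching, define $f_e$ so that $U+f_e$ of the points $b_{e,j}$ go to the head of $e$ and $U-f_e$ go to its tail. The number of points received by a node $v$ is then $U\deg(v)$ plus the net inflow of $f$ at $v$. Call a local matching \emph{full} if it uses all copies of all inner nodes. A local matching is full exactly when $f$ is a flow, and every flow with $|f_e|\le U$ arises in this way. In particular, the zero flow gives a full matching.

\smallskip\noindent\emph{Optimal matchings.}
Let $\pi$ be local. Write $\Theta(\pi)$ for the sum of $\theta_{e,j}$ over the points $b_{e,j}$ sent to the head of their edge, and $\nu(\pi)$ for the number of points sent to inner nodes. By \eqref{eq:linear} and~\eqref{eq:difference},
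\begin{equation}\label{eq:local}
 \ell_\pi(\eta t)=\kappa+2\eta\Bigl(\Theta(\pi)-C\nu(\pi)-\sum_{b\in B}\ip{t}{\pi(b)}\Bigr),
\end{equation}
where $\kappa$ depends on neither $\pi$ nor $t$. For $t\in T$, the first and third terms in the parentheses are bounded independently of $C$ and $\eta$. We can therefore fix $C$ so that, for all $t\in T$, the cheapest local matchings at $\eta t$ are full.

For $t\in T$, the point $b_{e,j}+\eta t$ lies in a disk of radius $O(\eta)$ centered at $q_e$. With these uncertainty disks, both $\delta_\pi$ and $\Delta_\pi$ tend to $\sum_{e,j}\|q_e-\pi(b_{e,j})\|^2$ as $\eta\to0$. This limit is the same for all local matchings, and it is strictly larger for every other matching. By Lemma~\ref{lem:test}, if $\eta$ is small enough then every matching that is optimal at a point of $\eta T$ is local, and hence full.

For a full matching with flow $f$, we have $\sum_b\pi(b)=g(f)+\sum_vU\deg(v)\,v$. Since thresholds are nondecreasing, the least value of $\Theta(\pi)$ among the matchings with flow $f$ is $\sum_ew_e(f_e)$. So~\eqref{eq:local} shows that, on $T$, the function $\min_\pi\ell_\pi(\eta t)$ equals $2\eta F(t)$ plus an affine function. Thus $\VD(A,B)$ has at least $K$ regions.

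Finally, enlarge $A$ to $n$ points by adding points so far away that no optimal matching on $\eta T$ uses them, and separate coincident points by Lemma~\ref{lem:regions}(ii).
\end{proof}

\section{Flow problems with many regions}\label{sec:flows}

We do not specify edge costs directly. Instead we prescribe a list of flows together with their dual solutions, and check a condition on each edge which guarantees that suitable costs exist.

\subsection{Circuits}

A \emph{circuit} consists of a network and a finite nonempty set $\Sigma$ of \emph{scenarios}. A scenario $\sigma$ has a parameter $t(\sigma)\in\R^2$, an integer current $f_e(\sigma)$ on each edge, and a real \emph{potential} $\varphi_v(\sigma)$ at each node. The \emph{tension} of an edge $e=(u,v)$ is $\tau_e=\varphi_v-\varphi_u$. We require the following.
\begin{enumerate}
\item[(C1)] In every scenario, the currents form a flow.
\item[(C2)] In every scenario, $\varphi_z=\ip{a_z}{t}$ for every terminal $z$.
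\item[(C3)] Every edge is \emph{monotone}: $f_e(\sigma)<f_e(\tilde\sigma)$ implies $\tau_e(\sigma)\le\tau_e(\tilde\sigma)$.
\end{enumerate}
An edge whose tension is always zero is automatically monotone. A point $p\in\R^2$ is a \emph{corner} of the circuit if there are three scenarios with parameter $p$ whose flows have affinely independent moments.

\begin{lemma}\label{lem:circuit}
Suppose that a circuit has $Q$ corners and that all its currents have absolute value at most $U$. Then there is a flow problem on the same network, with capacity $U$, whose value function has at least $Q/2$ regions.
\end{lemma}

\begin{proof}
Let $\theta_{e,j}$ be the maximum of $\tau_e(\sigma)$ over the scenarios with $f_e(\sigma)<j$. If there are none, let $\theta_{e,j}=\min_\sigma\tau_e(\sigma)$. These thresholds are nondecreasing in $j$.

Fix a scenario $\sigma$. For $j>f_e(\sigma)$ we have $\theta_{e,j}\ge\tau_e(\sigma)$ by definition, and for $j\le f_e(\sigma)$ we have $\theta_{e,j}\le\tau_e(\sigma)$ by~(C3). Therefore $k=f_e(\sigma)$ minimizes $w_e(k)-\tau_e(\sigma)k$. For any flow $f$, conservation and (C2) give $\sum_e\tau_e(\sigma)f_e=\ip{t(\sigma)}{g(f)}$, so
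\[
 \sum_ew_e(f_e)-\ip{t(\sigma)}{g(f)}=\sum_e\bigl(w_e(f_e)-\tau_e(\sigma)f_e\bigr).
\]
The flow of $\sigma$ minimizes every term on the right, and is thus optimal at $t(\sigma)$. The affine function of a flow $f$ has gradient $-g(f)$, so Lemma~\ref{lem:regions}(i) completes the proof.
\end{proof}

An edge of a circuit is a \emph{wire} if its tension is always zero and its current either always lies in $\{0,1\}$ or always lies in $\{-1,0\}$. A \emph{layered circuit} is a circuit drawn in the plane without crossings, together with finitely many horizontal lines, called \emph{seams}, such that:
\begin{enumerate}
\item[(S1)] No node lies on a seam. Every edge that meets a seam is a wire, meets the seams in just one point, and crosses there from top to bottom.
\item[(S2)] The edge of every terminal crosses a seam, and every seam is crossed by some edge.
\end{enumerate}
The \emph{width} is the largest number of wires crossing one seam. This drawing serves only to keep track of planarity, and has no relation to the positions $a_z$.

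\subsection{Replicating a circuit}

Let $\Cir$ be a layered circuit and let $L\ge1$ be an integer. We build a layered circuit $\Cir'$ that reproduces each scenario of $\Cir$ at $2^L$ translated parameter values. The inner nodes of $\Cir$ will keep their potentials. Its terminals cannot, because of (C2), so the difference has to be made up along their wires.

Making up this difference separately for each wire would be too expensive. Instead, all wires of a seam will share $O(L)$ horizontal paths that carry large currents. Between consecutive wires these currents nearly cancel, so few terminals are needed there. The large currents never cross a seam, and the next application of the step can leave them alone.

\paragraph{Scenarios.}
Set
\[
 D=4L+1,\qquad d_k=D^k\,(1,k)\quad(1\le k\le L),\qquad c_l=(1-2l,\,2)\quad(1\le l\le L+1).
\]
Then
\begin{equation}\label{eq:inner}
 \ip{c_l}{d_k}=\bigl(2(k-l)+1\bigr)D^k,\qquad\text{and}\qquad |2(k-l)+1|\le 2L-1 .
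\end{equation}
Multiplying all parameters of $\Cir$ by a small positive number, and dividing all positions by it, preserves (C1)--(C3) and the number of corners. We may thus assume that $|\ip{c_l}{t(\sigma)}|\le1/2$ for all $l$ and~$\sigma$.

The scenarios of $\Cir'$ are the pairs $(\sigma,x)$ with $\sigma\in\Sigma$ and $x=(x_1,\dots,x_L)\in\{0,1\}^L$. Their parameters are
\[
 t'(\sigma,x)=t(\sigma)+\sum_{k=1}^Lx_kd_k .
\]
We put $x_0=x_{L+1}=0$. For $1\le l\le L+1$, define the following functions of the scenario:
\[
 J_l=\sum_{k=l}^L2^{k-l}x_k,\qquad X_l=\sum_{k=l}^LD^kx_k,\qquad Y_l=\ip{c_l}{t'} .
\]
A passage from $(\sigma,x)$ to $(\tilde\sigma,\tilde x)$ is a \emph{rise at digit $k$} if $x_k=0$, $\tilde x_k=1$, and $x_j=\tilde x_j$ for all $j>k$. We write $\partial Z$ for the increase of a quantity $Z$ in such a passage.

\begin{lemma}\label{lem:rise}
In a rise at digit $k$, the following hold.
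\begin{enumerate}
\item[(i)] If $k\ge l$, then $\frac12D^k\le\partial X_l\le\frac32D^k$ and $\frac12D^k\le\partial Y_l\le2LD^k$.
\item[(ii)] If $k=l-1$, then $\partial X_l=0$ and $\partial Y_l\le-\frac12D^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:inner}, digit $k$ contributes $(2(k-l)+1)D^k$ to $\partial Y_l$. The lower digits and the change of $\sigma$ together contribute at most
\[
 2L\sum_{j=0}^{k-1}D^j<\frac{2LD^k}{D-1}=\frac{D^k}2
\]
in absolute value. This proves the bounds on $\partial Y_l$. If $k\ge l$, digit $k$ contributes $D^k$ to $\partial X_l$, and the same estimate applies to the lower digits. If $k<l$, no digit of $X_l$ changes.
\end{proof}

The rest of the construction is carried out for each seam separately. It takes place in a thin strip around the seam that meets only the wires crossing it, which we may take to be vertical there. Number these wires $1,\dots,\mu$ from left to right. Wire $i$ runs from a node $u_i$ down to a node $v_i$. It has a current $y_i(\sigma)$, and its ends have a common potential $\psi_i(\sigma)$. Note that $u_i$ is an inner node. Let $\alpha_i$ be the position of $v_i$ if $v_i$ is a terminal, and let $\alpha_i=0$ otherwise. Choose $E\ge1$ such that
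\[
 |\psi_i(\sigma)|+\sum_{k=1}^L|\ip{\alpha_i}{d_k}|\le E\qquad\text{for all $i$ and $\sigma$,}
\]
and set $\lambda_i=4ED^{2i}$ and $\rho_i=4ED^{2i+1}$. Thus $\rho_i=D\lambda_i$ and $\lambda_{i+1}=D\rho_i$.

In scenario $(\sigma,x)$, every old inner node has the potential it had in $\sigma$, and every old edge that crosses no seam has the current it had in $\sigma$. Every terminal $z$, old or new, has potential $\ip{a_z}{t'}$.

\paragraph{Columns.}
Replace wire $i$ by the downward path
\[
 u_i\to p_{i,L+1}\to p_{i,L}\to\dots\to p_{i,1}\to q_{i,1}\to\dots\to q_{i,L}\to q_{i,L+1}\to v_i ,
\]
whose new nodes have potentials
\begin{equation}\label{eq:potentials}
 \varphi_{p_{i,l}}=\psi_i+\rho_iX_l,\qquad
 \varphi_{q_{i,l}}=\psi_i+\rho_iX_l+\sum_{k=1}^{l-1}x_k\ip{\alpha_i}{d_k}.
\end{equation}
For $1\le l\le L$, the edge $p_{i,l+1}\to p_{i,l}$ carries the current $y_i+x_l$, and the edge $q_{i,l}\to q_{i,l+1}$ carries $y_i-x_l$. The first, middle, and last edges of the path carry $y_i$.

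\paragraph{Rows.}
For each $l\in\{1,\dots,L+1\}$, draw $p_{1,l},\dots,p_{\mu,l}$ at the same height and join them by a horizontal path
\[
 r_1\to p_{1,l}\to r_2\to p_{2,l}\to\dots\to r_\mu\to p_{\mu,l}\to r_{\mu+1}.
\]
Here $r_i$ is a new inner node with potential $\lambda_iY_l$. Each edge $r_i\to p_{i,l}$ carries $2J_l+x_{l-1}$, and each edge $p_{i,l}\to r_{i+1}$ carries $2J_l+x_l$. Both currents lie between $0$ and $2^{L+1}$. Join $q_{1,l},\dots,q_{\mu,l}$ in the same way. This produces $2L+2$ \emph{rows}, each with its own nodes $r_i$. See Figure~\ref{fig:row}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  nd/.style={circle,fill,inner sep=1.7pt},
  tm/.style={rectangle,draw,inner sep=2.6pt}]
 \node[nd,label={above:$r_i$}] (ra) at (0,0) {};
 \node[nd,label={above right:$p_{i,l}$}] (p) at (5,0) {};
 \node[nd,label={above:$r_{i+1}$}] (rb) at (10,0) {};
 \node[nd] (s) at (5,-1.9) {};
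 \node[tm] (ta) at (-0.5,-1.9) {};
 \node[tm] (tb) at (0.5,-1.9) {};
 \node[tm] (tc) at (9.5,-1.9) {};
 \node[tm] (td) at (10.5,-1.9) {};
 \draw[->] (-1.5,0) -- (ra);
 \draw[->] (ra) -- node[above] {$2J_l+x_{l-1}$} (p);
 \draw[->] (p) -- node[above] {$2J_l+x_l$} (rb);
 \draw[->] (rb) -- (11.5,0);
 \draw[->] (5,1.5) -- node[left,pos=0.25] {$y_i+x_l$} (p);
 \draw[->] (p) to[bend right=30] node[left,pos=0.4] {$y_i$} (s);
 \draw[->] (p) to[bend left=30] node[right,pos=0.4] {$x_{l-1}$} (s);
 \draw[->] (s) -- node[right] {$y_i+x_{l-1}$} (5,-3);
 \draw[->] (ra) -- node[left,pos=0.4] {$x_l$} (ta);
 \draw[->] (ra) -- node[right,pos=0.4] {$-x_{l-1}$} (tb);
 \draw[->] (rb) -- node[left,pos=0.4] {$x_l$} (tc);
 \draw[->] (rb) -- node[right,pos=0.4] {$-x_{l-1}$} (td);
 \draw[dashed] (-1.5,-1.35) -- (11.5,-1.35);
\end{tikzpicture}
\caption{Part of a row, with edges labeled by their currents. Squares are terminals, and the dashed line is a new seam.}
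\label{fig:row}
\end{figure}

\paragraph{Terminals and seams.}
Remove the old seam, and draw a new seam just below each row. We balance the current at each node $r_i$ of a row with index $l$ by wires that cross this seam and end at new terminals immediately below it. These terminals have position $\lambda_ic_l$, and hence the same potential as $r_i$.
\begin{itemize}
\item For $1<i\le\mu$, the row delivers the net current $x_l-x_{l-1}$ to $r_i$. We attach two wires, with currents $x_l$ and $-x_{l-1}$.
\item At $r_1$ we attach $2^{L+1}$ wires. The $j$th carries $-1$ if $j\le2J_l+x_{l-1}$, and $0$ otherwise.
\item At $r_{\mu+1}$ we attach $2^{L+1}$ wires. The $j$th carries $1$ if $j\le2J_l+x_l$, and $0$ otherwise.
\end{itemize}
The new seams also cross the column edges. Consider a column edge with current $y_i\pm x_l$. Subdivide it just below the seam by a node with the potential of its tail, and replace the upper piece by two parallel wires with currents $y_i$ and $\pm x_l$. The lower piece keeps the current and the tension of the edge. This completes the description of $\Cir'$.

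\begin{lemma}\label{lem:valid}
$\Cir'$ is a circuit.
\end{lemma}

\begin{proof}
Condition (C2) holds by definition. The final subdivision affects neither (C1) nor (C3), so we ignore it.

The old inner nodes are balanced as they were in $\Cir$, and the nodes $r_i$ are balanced by their wires. At both $p_{i,l}$ and $q_{i,l}$, the column delivers the net current $x_l-x_{l-1}$, and the row removes the same amount. This proves (C1).

We turn to (C3). Old edges that cross no seam join inner nodes, so they keep their currents and tensions. The wires to the new terminals have zero tension. So do the first, middle, and last edges of each column, by~\eqref{eq:potentials}; for the last edge, note that $v_i$ has potential $\psi_i+\sum_kx_k\ip{\alpha_i}{d_k}$ whether or not it is a terminal. Three kinds of edges remain.

\smallskip\noindent\emph{Column edges.}
The edge $p_{i,l+1}\to p_{i,l}$ has tension $\rho_iD^lx_l$ and current $y_i+x_l$. If its tension strictly decreases from one scenario to another, then $x_l$ drops by one. Since $y_i$ changes by at most one, the current does not increase. The edge $q_{i,l}\to q_{i,l+1}$ has tension $-(\rho_iD^l-\ip{\alpha_i}{d_l})x_l$ and current $y_i-x_l$. As $\rho_iD^l>E\ge\ip{\alpha_i}{d_l}$, the same argument applies with $-x_l$ in place of $x_l$.

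\smallskip
For the row edges, let $v$ be $p_{i,l}$ or $q_{i,l}$. By~\eqref{eq:potentials}, its potential always differs from $\rho_iX_l$ by at most $E$.

\smallskip\noindent\emph{The edge $r_i\to v$.}
Its current $2J_l+x_{l-1}$ is the binary number with digits $x_L,\dots,x_{l-1}$. If the current strictly increases, then the passage is a rise at a digit $k\ge l-1$. For $k=l-1$, Lemma~\ref{lem:rise}(ii) gives
\[
 \partial\tau\ge\rho_i\,\partial X_l-\lambda_i\,\partial Y_l-2E\ge\tfrac12\lambda_iD^k-2E\ge0 .
\]
For $k\ge l$, Lemma~\ref{lem:rise}(i) and $\rho_i=(4L+1)\lambda_i$ give
\[
 \partial\tau\ge\bigl(\tfrac12\rho_i-2L\lambda_i\bigr)D^k-2E=\tfrac12\lambda_iD^k-2E\ge0 .
\]

\smallskip\noindent\emph{The edge $v\to r_{i+1}$.}
Its current is $2J_l+(J_l\bmod2)$, a strictly increasing function of $J_l$. If the current strictly increases, then the passage is a rise at a digit $k\ge l$. Lemma~\ref{lem:rise}(i) and $\lambda_{i+1}\ge5\rho_i$ give
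\[
 \partial\tau\ge\lambda_{i+1}\,\partial Y_l-\rho_i\,\partial X_l-2E
 \ge\bigl(\tfrac12\lambda_{i+1}-\tfrac32\rho_i\bigr)D^k-2E\ge\rho_iD^k-2E\ge0 .
\]
Hence all edges are monotone.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\Cir$ has $s$ seams, width at most $M$, and $Q$ corners, and put $M'=4M+2^{L+2}$. Then $\Cir'$ is a layered circuit with $s'=(2L+2)s$ seams, width at most $M'$, and at least $2^LQ$ corners. It has at most $2s'M'$ new edges, and their currents have absolute value at most $2^{L+1}$.
\end{lemma}

\begin{proof}
Rows and columns meet only at nodes, and the new terminals hang between the columns or beside them. So the drawing has no crossings. Only wires cross the new seams, each once and from top to bottom. An old terminal $v_i$ is attached by the wire $q_{i,L+1}\to v_i$, which crosses the lowest seam of its strip. Thus (S1) and (S2) hold.

A new seam is crossed by at most $2\mu$ wires of the columns and by $2(\mu-1)+2^{L+2}$ wires to new terminals, hence by at most $M'$ wires. Every other new edge lies in a row or enters a row from above. There are $3\mu\le M'$ such edges per row. This gives the bound on the number of edges, and the bound on the currents is immediate from the construction.

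The current into an old terminal depends only on $\sigma$, and the current into a new terminal depends only on $x$. The moment of $(\sigma,x)$ is therefore the moment of $\sigma$ plus a vector depending only on $x$. Consequently, if $p$ is a corner of $\Cir$, then $p+\sum_kx_kd_k$ is a corner of $\Cir'$ for every $x$. By Lemma~\ref{lem:rise}(i) with $l=1$, scenarios with different $x$ have different parameters. So these $2^LQ$ corners are distinct.
\end{proof}

\subsection{Iterating the construction}

Let $\Cir_0$ consist of one inner node, joined by three wires across a single seam to terminals with positions $(1,0)$, $(0,1)$, and $(0,0)$. It has three scenarios. In each of them the parameter and all potentials are zero, and the currents are
\[
 (0,0,0),\qquad(1,0,-1),\qquad(0,1,-1),
\]
respectively. The moments are $(0,0)$, $(1,0)$, and $(0,1)$, so $\Cir_0$ is a layered circuit of width three with one corner. Applying Lemma~\ref{lem:step} repeatedly gives the following.

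\begin{theorem}\label{thm:flow}
For every sufficiently large integer $L$ there is a flow problem with capacity $O(8^L)$, on a simple planar network with $O(4^L)$ edges and maximum degree at most four, whose value function has $2^{\Omega(L^2/\log L)}$ regions.
\end{theorem}

\begin{proof}
Let $\Cir_j$ be the result of $j$ replication steps, all with the same $L$. It has $(2L+2)^j$ seams and at least $2^{Lj}$ corners. Its width $M_j$ satisfies $M_0=3$ and $M_j\le4M_{j-1}+2^{L+2}$, so $M_j\le4^j2^{L+2}$. Summing the numbers of new edges over the steps, we find that $\Cir_j$ has $O\bigl((8L+8)^j2^L\bigr)$ edges. All its currents have absolute value at most $2^{L+1}$. Take
\[
 j=\bigl\lfloor L/\log_2(8L+8)\bigr\rfloor .
\]
Then $\Cir_j$ has $O(4^L)$ edges and $2^{\Omega(L^2/\log L)}$ corners.

To make the network simple, subdivide each edge by a node with the potential of its tail. Next, replace each node of degree $k>4$ by a path of $k$ nodes with the same potential, and attach its edges to these nodes in their cyclic order. This preserves planarity. Conservation determines the currents on the path. They are signed partial sums of the currents at the old node, so they are $O(8^L)$ in absolute value. The edges of the path have zero tension and are therefore monotone. We obtain a circuit with $O(4^L)$ edges and the same corners, and Lemma~\ref{lem:circuit} applies.
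\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flow problem of Theorem~\ref{thm:flow} has $UN^6=O(2^{15L})$. Given a large $n$, we can thus choose $L=\Theta(\log n)$ with $c_0UN^6\le n$. Theorem~\ref{thm:simulate} then yields sets with $|B|<|A|=n$ whose diagram has
\[
 2^{\Omega(L^2/\log L)}=n^{\Omega(\log n/\log\log n)}
\]
regions. The claim about perturbations follows from Lemma~\ref{lem:regions}(ii).
\end{proof}

\paragraph{Remarks.}
(i) The same bound holds in $\R^d$ for every $d\ge2$. If $A$ and $B$ lie in a coordinate plane, then $\ell_\pi(t)$ depends only on the projection of $t$ to that plane.

(ii) The theorem counts matchings that use different subsets of $A$. Any algorithm that finds the best translation by visiting every subset that is optimal for some translation therefore takes superpolynomial time in the worst case.

\section{Conclusions}

We have shown that the partial-matching Voronoi diagram of two planar point sets can have superpolynomially many regions, although every line meets the interiors of only quadratically many. Two questions remain open.
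\begin{enumerate}
\item[(i)] What is the true order of growth? Our lower bound is quasi-polynomial, whereas the upper bound of~\cite{BHJ18} is exponential in $m$.
\item[(ii)] Can a globally optimal translation be found in polynomial time? Our result excludes algorithms that construct the whole diagram, but it does not show that the optimization problem is hard.
\end{enumerate}

\end{document}
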